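\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cf}{\cC_{\rm full}}
\newcommand{\Cr}{\cC_{\rm red}}
\newcommand{\DY}{\widehat{DY}{}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
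\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Double Yangians at complex parameter\\[3pt]
and quasi modules-at-infinity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every symmetrizable generalized Cartan matrix $A$, every nonzero
complex number $q$ and every level $\ell\in\C$, we construct a
nondegenerate quantum vertex algebra $V_q(A,\ell)$ over $\C$. We prove
that its equivariant quasi modules-at-infinity are exactly the direct
sums of lowest-weight-type modules of level $\ell$ for the centrally
extended double Yangian at $\hbar=q$ and for its shifted versions. We
also determine its ordinary modules, and we prove a P-B-W theorem which
identifies its associated graded space with an explicit arc algebra. To
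this end we construct double Yangian modules with prescribed leading
correlation functions. This extends the results of H. Li for centerless
versions of the double Yangian of $sl_2$.
\end{abstract}

\section{Introduction}

In \cite{Li3}, Li related quantum vertex algebras over $\C$ to the double
Yangian of $sl_2$, with $\hbar$ specialized to a nonzero complex number
$q$. He constructed a nondegenerate quantum vertex algebra $V_q$ with a
normal basis. He then proved that the modules for two algebras
$DY_q(sl_2)$ and $DY_q^{\infty}(sl_2)$ are, respectively, $V_q$-modules
and $V_q$-modules-at-infinity (\cite{Li3}, Theorems 2.12 and 4.10).
Other Lie algebras and central extensions were left for later work. Our
goal is to obtain such theorems over $\C$, together with their converses,
for all symmetrizable Kac-Moody algebras and all levels.

The centrally extended double Yangian (\cite{Kh}; see \cite{GRW} for
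Kac-Moody algebras) has two Cartan currents for each simple root. For
$sl_2$ at level $\ell$ its relations include
\begin{gather*}
(x_1-x_2-q)e(x_1)e(x_2)=(x_1-x_2+q)e(x_2)e(x_1),\\
[e(x_1),f(x_2)]=q^{-1}\bigl(\delta(x_1-x_2-q\ell)H^+(x_2)
-\delta(x_1-x_2)H^-(x_2)\bigr).
\end{gather*}
The algebras of \cite{Li3} are simplified versions, with one Cartan
current and with no poles away from $x_1=x_2$. In the double Yangian
itself such poles do occur, and in higher rank there are also Serre
relations.

Most later work treats $\hbar$ as a formal parameter, following Etingof
and Kazhdan \cite{EK}; see \cite{Li4} and \cite{BJK}. The closest result
is due to Kong and Li (\cite{KL1}, cf. \cite{KL2}). For every
symmetrizable $A$ they constructed an $\hbar$-adic weak quantum vertex
algebra $\mathcal{V}_A(\ell)$ whose modules are the restricted modules of
level $\ell$ for the $\hbar$-adic double Yangian. Its structure and its
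nondegeneracy were left open in \cite{KL1}. Kong \cite{Ko2} then showed
that it is an $\hbar$-adic quantum vertex algebra. These constructions
use infinite series in $\hbar$, in which one cannot set $\hbar=q$. Over
$\C$, nondegeneracy was proved for certain Zamolodchikov-Faddeev and
centerless Ding-Iohara algebras in \cite{KaL} and \cite{LTW}. For quantum
affine algebras at roots of unity, Kong \cite{Ko1} obtained a fully
faithful functor into a category of equivariant quasi modules for a
quantum vertex algebra, and he determined its image.

Let $A$, $q\neq 0$ and $\ell$ be arbitrary. We define a finitely
generated subgroup $\Gamma$ of $\C$ and a weak quantum vertex algebra
$V_q(A,\ell)$ with an action of $\Gamma$, and we prove the following
(Theorems \ref{tstructure} and \ref{tmain}).
\begin{enumerate}
\item $V_q(A,\ell)$ is nondegenerate, hence a quantum vertex algebra. Its
associated graded space is the arc algebra of the product of a torus and
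a scheme defined by explicit square-free monomials.
\item Its ordinary modules are exactly the highest-weight-type
representations of the current relations, translated by $\Gamma$ and
expanded at zero.
\item Its equivariant quasi modules-at-infinity are exactly the direct
sums $\bigoplus_\mu W_\mu$, where $W_\mu$ is a lowest-weight-type module
of level $\ell$ for the double Yangian with shift $\mu$. The modules for
the usual double Yangian form the block $\mu=0$.
\item Every block contains a module on which $V_q(A,\ell)$ acts
faithfully.
\end{enumerate}
By the last assertion, the shifted blocks cannot be removed by imposing
further relations. The word ``quasi'' cannot be removed either (Remark
\ref{rsharp}). The first two assertions also hold for an algebra
$\widetilde V_q(A,\ell)$ in which the two Cartan currents are kept apart,
and Li's $V_q$ is a subalgebra of $\widetilde V_q(sl_2,0)$ (Corollary
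\ref{cLi}). We make no claim about the classical limit of
$\mathcal{V}_A(\ell)$.

The main difficulty is to show that the relations cause no collapse. We
do this by constructing all the correlation functions of a module from
their residues, in a formal neighborhood of infinity. Several other
ingredients come from earlier work. Merging the two Cartan currents is
an idea of \cite{KL1}. Translated currents as generators, and a
differential equation for the Cartan currents, are used in \cite{Ko1}.
The interpretation of Serre relations as vanishing conditions is due to
Enriquez \cite{En}; for Yangians see \cite{KL1} and \cite{LPR}. The
duality with symmetric polynomials goes back to Feigin and Stoyanovsky
\cite{FS}, and our residue recursion is of the kind found by Korepin
\cite{Kor}.

The plan of the paper is the following. In Section 2, we rewrite the
double Yangian in terms of systems of currents. In Section 3, we
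construct modules from correlation functions. In Section 4, we compare
relations in a nonlocal vertex algebra with relations on its modules. In
Section 5, we prove the main results.

\section{Associative algebra $\DY_q(A)$ and systems of currents}

In this section we define the modules to be studied, and we describe
them by relations which make sense in a nonlocal vertex algebra.

Fix a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$, where $I$ is a
finite set of integers, and positive integers $d_i$ with
$d_ia_{ij}=d_ja_{ji}$. Fix $q\in\C^\times$ and $\ell\in\C$. Set $c=q\ell$,
$b_{ij}=\frac12 qd_ia_{ij}$, and
\[
g_{ij}(x)=\frac{x+b_{ij}}{x-b_{ij}},\qquad
\zeta_{ii}(x)=\frac{x-b_{ii}}{x},\qquad
\zeta_{ij}(x)=\sgn(j-i)(x-b_{ij})\quad(i\ne j).
\]
Then
\begin{equation}\label{eg}
g_{ij}(x)=g_{ij}(-x)^{-1}=\zeta_{ji}(-x)/\zeta_{ij}(x).
\end{equation}
Let $\Gamma$ be the additive group generated by $c$ and the $b_{ij}$.
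Whenever a pair $i\neq j$ is given, we write
\[
m=1-a_{ij},\qquad \gamma_k=b_{ij}+(k-1)b_{ii},\qquad\text{so that}\quad
\gamma_{m+1-k}=-\gamma_k .
\]

For a vector space $W$, a {\em field at zero} is an element of
$\E(W)=\Hom(W,W((x)))$, and a {\em field at infinity} is an element of
$\E^o(W)=\Hom(W,W((x^{-1})))$. Put $t_k=x_k$ in the first case and
$t_k=x_k^{-1}$ in the second. A product of fields
$u^1(x_1)\cdots u^r(x_r)$ takes values in $W((t_1))\cdots((t_r))$.
{\em A rational function in front of such a product is always expanded in
$\C((t_1))\cdots((t_r))$}, so its expansion depends on the order of the
factors.

We call a series {\em regular} if it takes values in
$W((t_1,\dots,t_r))$. In a regular series $G$ one may substitute
$x_1=x_2+a+z$, where $a=0$ at zero and $a\in\C$ at infinity. The result
is a power series in $z$. It is divisible by $z^n$ if and only if $G$ is
$(x_1-x_2-a)^n$ times a regular series, and it vanishes only if $G=0$.
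(At infinity, $x_1-x_2-a$ is a unit multiple of $t_1-t_2/(1+at_2)$.) We
write $\delta(x_1-x_2-a)$ for the expansion of $(x_1-x_2-a)^{-1}$ in
$\C[x_2][[x_1^{-1}]]$ minus its expansion in $\C[x_1][[x_2^{-1}]]$.

\begin{de}\label{dDY}
Let $\mu\in\Z^I$. A {\em $\DY^\mu_q(A)$-module} (of lowest weight type
and level $\ell$) is a vector space $W$ with fields
$e_i,f_i,H_i^\pm\in\E^o(W)$ for $i\in I$, such that
\begin{equation}\label{epol}
H_i^+(x)\in x^{\mu_i}\bigl(1+x^{-1}(\End W)[[x^{-1}]]\bigr),\qquad
H_i^-(x)\in{\rm Aut}_{\C[x]}(W[x]),
\end{equation}
and such that the following relations hold, with $x=x_1-x_2$ and
$g=g_{ij}$:
\begin{gather*}
[H_i^\pm(x_1),H_j^\pm(x_2)]=0,\qquad
H_i^+(x_1)H_j^-(x_2)=\frac{g(x+c)}{g(x)}H_j^-(x_2)H_i^+(x_1),\tag{D1}\\
\begin{aligned}
H_i^+(x_1)e_j(x_2)&=g(x+c)\,e_j(x_2)H_i^+(x_1),\\
H_i^+(x_1)f_j(x_2)&=g(x)^{-1}f_j(x_2)H_i^+(x_1),
\end{aligned}\tag{D2}\\
\begin{aligned}
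e_j(x_2)H_i^-(x_1)&=g(x)^{-1}H_i^-(x_1)e_j(x_2),\\
f_j(x_2)H_i^-(x_1)&=g(x)\,H_i^-(x_1)f_j(x_2),
\end{aligned}\tag{D3}\\
\begin{aligned}
(x-b_{ij})e_i(x_1)e_j(x_2)&=(x+b_{ij})e_j(x_2)e_i(x_1),\\
(x+b_{ij})f_i(x_1)f_j(x_2)&=(x-b_{ij})f_j(x_2)f_i(x_1),
\end{aligned}\tag{D4}\\
[e_i(x_1),f_j(x_2)]=\delta_{ij}\,q^{-1}
\bigl(\delta(x-c)H_i^+(x_2)-\delta(x)H_i^-(x_2)\bigr),\tag{D5}\\
\sum_{\sigma\in S_m}[u_i(x_{\sigma(1)}),\dots,[u_i(x_{\sigma(m)}),u_j(y)]\dots]=0
\qquad(u=e,f;\ i\ne j).\tag{D6}
\end{gather*}
\end{de}

For $\mu=0$ these are the relations of the centrally extended double
Yangian $\DY_q(A)$; our $H^+(x)$ is $h^+(x+c)$ in the notation of
\cite{Kh}. A general $\mu$ is a shift, as for shifted Yangians
\cite{BK}. The invertibility of $H_i^-(x)$, which is automatic over
$\C[[\hbar]]$, is part of the definition.

We use two alphabets,
\[
\Cf=\{e_i,f_i,(H_i^+)^{\pm1},(H_i^-)^{\pm1}\mid i\in I\},\qquad
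\Cr=\{E_i,F_i,K_i^{\pm1}\mid i\in I\}.
\]
We call $e_i,f_i,E_i,F_i$ {\em root letters} and the others {\em Cartan
letters}. The {\em degree} of a word is the number of its root letters.
Define $\omega_{uv}(x)$ to be the entry in row $u$ and column $v$ of the
following tables, where $g=g_{ij}$:
\[
\begin{array}{c|cccc}
 & e_j&f_j&H_j^+&H_j^-\\ \hline
e_i&\zeta_{ij}(x)&1&g(x-c)^{-1}&1\\
f_i&1&\zeta_{ji}(-x)&g(x)&1\\
H_i^+&1&1&1&1\\
H_i^-&g(x)^{-1}&g(x)&g(x)/g(x-c)&1
\end{array}
\]
\[
\begin{array}{c|ccc}
 &E_j&F_j&K_j\\ \hline
E_i&\zeta_{ij}(x)&1&g(x-c)^{-1}\\
F_i&g(x)&\zeta_{ij}(x)&g(x-c)\\
K_i&g(x)&g(x)^{-1}&g(x-c)/g(x)
\end{array}
\]
Replacing a Cartan letter by its inverse inverts $\omega$. All zeros and
poles of these functions lie in $\Gamma$. Given fields indexed by the
letters, and a word $\bu=u^1\cdots u^r$, set
\[
N_\bu(x_1,\dots,x_r)=\prod_{k<l}\omega_{u^ku^l}(x_k-x_l)\;
u^1(x_1)\cdots u^r(x_r).
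\]
From now on $\cC$ denotes either alphabet. {\em In statements about both,
the symbols $e_i,f_i,H_i^+,H_i^-$ are to be read as $E_i,F_i,K_i,1$ when
$\cC=\Cr$.}

\begin{de}\label{dsystem}
A {\em $\cC$-system at infinity} on $W$ is a family $u(x)\in\E^o(W)$,
$u\in\cC$, with the following properties.
\begin{itemize}
\item[(S1)] $N_{uv}(x_1,x_2)=N_{vu}(x_2,x_1)$ unless
$\{u,v\}=\{e_i,f_i\}$ for some $i$, while
$N_{e_if_i}(x_1,x_2)-N_{f_ie_i}(x_2,x_1)$ is the right side of (D5) with
$j=i$.
\item[(S2)] $N_{HH^{-1}}(x,x)=1$ for every Cartan letter $H$.
\item[(S3)] $N_{u_i\cdots u_iu_j}(x+\gamma_1,\dots,x+\gamma_m,x)=0$ for
$u=e,f$ and $i\ne j$.
\end{itemize}
A {\em $\cC$-system at zero} is a family $u_a(x)\in\E(W)$, indexed by
$(u,a)\in\cC\times\Gamma$, which satisfies the same conditions with the
following changes. We use $\omega_{u_av_b}(x)=\omega_{uv}(x+a-b)$. In
(S1), the difference for the pair $(e_{i,a},f_{i,b})$ is
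\[
q^{-1}\delta(x_1-x_2)\bigl(\delta_{a,b}H^-_{i,b}(x_2)
-\delta_{a,b+c}H^+_{i,b}(x_2)\bigr).
\]
In (S2) and (S3), the words are $H_a(H^{-1})_a$ and
$u_{i,a+\gamma_1}\cdots u_{i,a+\gamma_m}u_{j,a}$ for $a\in\Gamma$, and all
arguments are equal to $x$.
\end{de}

Suppose that (S1) holds and that $\bu$ contains no pair $e_i,f_i$. By
exchanging adjacent letters we see that $N_\bu$ is invariant under
simultaneous permutations of letters and variables. Since any variable
can be placed last, $N_\bu$ is regular. Thus (S2) and (S3) make sense.

Versions of the next lemma are in \cite{En}, \cite{KL1} and \cite{LPR}.
We give a proof for fields at infinity, using composed currents as in
\cite{DK}.

\begin{lem}\label{lserre}
Relations {\rm(D4)} are equivalent to {\rm(S1)} for the pairs $(e_i,e_j)$
and $(f_i,f_j)$. When they hold, {\rm(D6)} is equivalent to {\rm(S3)}.
\end{lem}

\begin{proof}
The first assertion is clear for $i\neq j$. For $i=j$, the common value of
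the two sides of (D4) is regular and antisymmetric, so it is divisible by
$x_1-x_2$. This gives (S1), and the converse is clear.

Fix $i\neq j$ and write $e=e_i$, $b=b_{ij}$, $\kappa=b_{ii}$. We treat $e$;
for $f$ one changes the signs of $b$ and $\kappa$. For $s\ge0$ set
\[
v_s(y)=\sgn(j-i)^s\,N_{e\cdots e\,e_j}(y+\gamma_1,\dots,y+\gamma_s,y).
\]
Take the word with $s+1$ letters $e$, and leave free the variable $x$ of
one of them, placed either first or last. With $z=x-y$, the products of
the functions $\omega$ telescope and give
\[
(z-\gamma_{s+1})\,e(x)v_s(y)=\frac{(z+b)(z-\gamma_0)}{z-\gamma_s}\,v_s(y)e(x).
\]
This series is regular, and its value at $z=\gamma_{s+1}$ is $v_{s+1}(y)$.
With $\alpha_s=(s+1)(2b+s\kappa)$, it follows that
\begin{equation}\label{eev}
e(x)v_s(y)=\Bigl(1+\frac{\alpha_s}{z-\gamma_{s+1}}
-\frac{\alpha_{s-1}}{z-\gamma_s}\Bigr)v_s(y)e(x)
-\delta(z-\gamma_{s+1})v_{s+1}(y).
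\end{equation}
For $\phi\in\C[x,x^{-1}]$ define $\C[y]$-linear operators on $W[y]$ by
\[
T=\Res_x\phi(x)e(x),\qquad T_s=\Res_x\frac{\phi(x)e(x)}{x-y-\gamma_{s+1}},
\]
with the denominator expanded in $\C[y][[x^{-1}]]$. Put
$\tilde v_s=(-1)^s\prod_{k=1}^s\phi(y+\gamma_k)\,v_s(y)$. Then (\ref{eev})
gives $T\tilde v_s=\tilde v_s(T+\alpha_sT_s-\alpha_{s-1}T_{s-1})+\tilde v_{s+1}$.

The series $(x_1-x_2-\kappa)e(x_1)e(x_2)$ is antisymmetric, so its product
with any symmetric element of $\C[y]((x_1^{-1},x_2^{-1}))$ has zero double
residue. Apply this to the identities
\begin{gather*}
\frac1{z_2}-\frac1{z_1}-\frac{\kappa}{z_1z_2}=\frac{z_1-z_2-\kappa}{z_1z_2},\\
\frac{2}{z_1(z_2-\kappa)}-\frac1{z_1z_2}-\frac1{(z_1-\kappa)(z_2-\kappa)}
=\frac{\kappa(z_1-z_2-\kappa)}{z_1z_2(z_1-\kappa)(z_2-\kappa)},
\end{gather*}
with $z_k=x_k-y-\gamma_{s+1}$ and $z_k=x_k-y-\gamma_s$, respectively. We get
$[T,T_s]=\kappa T_s^2$ and $2T_{s-1}T_s=T_{s-1}^2+T_s^2$. Multiplying
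repeatedly on the left by $T_{s-1}$, we obtain
$pT_{s-1}T_s^{p-1}=T_{s-1}^p+(p-1)T_s^p$ for $p\geq1$. Hence
\[
[T,\tilde v_sT_s^{p-1}]=\tilde v_{s+1}T_s^{p-1}
+\frac1p\,\tilde v_s\bigl(\alpha_{p+s-1}T_s^p-\alpha_{s-1}T_{s-1}^p\bigr).
\]
An induction on $n$, in which the terms $\tilde v_sT_{s-1}^{p}$ with
$p\ge1$ cancel in pairs, now gives
\[
(\ad T)^ne_j(y)=\sum_{s=0}^n\binom ns\prod_{k=s}^{n-1}(2b+k\kappa)\;
\tilde v_sT_s^{n-s}.
\]
Since $2b+(m-1)\kappa=0$, we have $(\ad T)^me_j(y)=\tilde v_m$. By
polarization, (D6) says that this vanishes for all $\phi$, that is,
$v_m=0$.
\end{proof}

Comparing (D1)--(D5) with the first table, we obtain:

\begin{coro}\label{cfull}
A $\DY_q^\mu(A)$-module is the same as a $\Cf$-system at infinity which
satisfies {\rm(\ref{epol})}.
\end{coro}

For the reduced alphabet no side condition is needed.

\begin{prop}\label{pred}
The formulas
\begin{equation}\label{ered}
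E_i(x)=e_i(x),\qquad F_i(x)=f_i(x)H_i^-(x)^{-1},\qquad
K_i^{\pm1}(x)=H_i^+(x)^{\pm1}H_i^-(x)^{\mp1}
\end{equation}
define an isomorphism from the category of graded spaces
$W=\bigoplus_{\mu\in\Z^I}W_\mu$, with $W_\mu$ a $\DY_q^\mu(A)$-module,
onto the category of $\Cr$-systems at infinity. The space $W_\mu$ is the
joint eigenspace, with eigenvalues $\mu_i$, of the operators
$\Res_x\eta_i(x)$, where
\[
\eta_i(x)=\partial_{x_1}N_{K_iK_i^{-1}}(x_1,x)|_{x_1=x}.
\]
\end{prop}

\begin{proof}
Assume first only (\ref{epol}), (D1)--(D3) and (\ref{ered}). For a word
$\bu$ in $\Cr$, move all factors $H^+$ to the left and all factors $H^-$
to the right. The two tables give
\begin{equation}\label{eorder}
N_\bu=(\text{the factors }H^+)\cdot N_{\bu^\circ}\cdot(\text{the factors }H^-),
\end{equation}
where $\bu^\circ$ is the word in the $e_i,f_i$ that remains. The outer
factors are invertible. So (S1)--(S3) for $\Cr$ are equivalent to
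(D4)--(D6), by Lemma \ref{lserre}. Moreover, $\eta_i$ is the logarithmic
derivative of $H_i^+$ minus that of $H_i^-$. Thus $\eta_i$ determines
$\mu_i$ and $H_i^+$, and then (\ref{ered}) determines $H_i^-$ and $f_i$.
This shows that the functor is well defined, fully faithful and injective
on objects.

Now take any $\Cr$-system at infinity. For $v\in\Cr$, apply
$\partial_{x_1}$ to $N_{K_iK_i^{-1}v}(x_1,x,y)$ and set $x_1=x$. Placing $v$
last or first, and using (S2), we find that the resulting regular series is
\begin{equation}\label{eGv}
G_v(x,y)=\eta_i(x)v(y)+\beta^-_v\,v(y)=v(y)\eta_i(x)+\beta^+_v\,v(y),
\end{equation}
where
\[
\beta^-_v=\partial_x\log\omega_{K_iv}(x-y)\in\C[x][[y^{-1}]],\qquad
\beta^+_v=\partial_x\log\omega_{vK_i}(y-x)\in x^{-2}\C[y][[x^{-1}]].
\]
Write $\eta_i=\eta_i^++M_ix^{-1}+\eta_i^-$, where $\eta_i^+$ contains the
powers $x^n$ with $n\le-2$ and $\eta_i^-$ those with $n\ge0$. Separating
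powers of $x$ in (\ref{eGv}), we get
\[
[M_i,v(y)]=0,\qquad [\eta_i^\pm(x),v(y)]=\pm\beta_v^\pm\,v(y).
\]
It follows that $[\eta_i^+(x),\eta_j(y)]=\partial_y\beta^+_{K_j}$. This has
no negative powers of $y$, so all coefficients of the $\eta_i^+$ commute.
Set $U_i(x)=\exp\int\eta_i^+(x)\,dx\in1+x^{-1}(\End W)[[x^{-1}]]$. Then
\begin{equation}\label{eU}
U_i(x)v(y)=\omega_{vK_i}(y-x)\,v(y)U_i(x).
\end{equation}
Put $L_i^{\pm}(x)=U_i(x)^{\mp1}K_i^{\pm1}(x)$. By (\ref{eU}),
\[
N_{K_iK_j}(x_1,x_2)=U_i(x_1)U_j(x_2)L_i^+(x_1)L_j^+(x_2),
\]
and similarly for the inverse letters. So all coefficients of the
$L_i^\pm$ commute, and $L_i^-(x)L_i^+(x)=1$. By (S2) we also have
$G_{K_i}(x,x)=\partial_xK_i(x)$, that is,
$\partial_xK_i=(\eta_i^++M_ix^{-1})K_i+K_i\eta_i^-$. Therefore
\begin{equation}\label{elog}
L_i^-(x)\,\partial_xL_i^+(x)=M_ix^{-1}+\eta_i^-(x).
\end{equation}

Let $w\in W$, and let $R$ be the commutative algebra generated by the
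coefficients of all $L_i^\pm$, modulo the annihilator of $w$. Each $L_i^+$
is a unit of $R((x^{-1}))$. We use the structure of such units \cite{CC}:
the ring $R$ is a finite product of rings, over each of which
$L_i^+=x^{\mu_i}P_iQ_i$ with $\mu_i\in\Z$, $P_i\in R[x]^\times$ and
$Q_i\in1+x^{-1}R[[x^{-1}]]$. By (\ref{elog}), $Q_i=1$ and $M_i=\mu_i$ on
that factor. Thus $W$ is the direct sum of the joint eigenspaces $W_\mu$,
$\mu\in\Z^I$, of the central operators $M_i$. On $W_\mu$ the fields
$H_i^+=x^{\mu_i}U_i$ and $H_i^-=x^{\mu_i}L_i^-$ satisfy (\ref{epol}).

Set $e_i=E_i$ and $f_i=F_iH_i^-$, so that (\ref{ered}) holds. Relations
(D1) and (D2) follow from (\ref{eU}) and the commutativity proved above.
Cancelling $H_i^+(x)^{-1}$ in (S1) for the pair $(K_i^{-1},v)$ gives
\[
\omega_{K_i^{-1}v}(x-y)H_i^-(x)v(y)=v(y)H_i^-(x).
\]
For $v=E_j,F_j$ this yields (D3). The first paragraph now gives
(D4)--(D6).
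\end{proof}

\section{Correlation functions and modules of lowest weight type}

In this section we construct systems at infinity whose first nonzero
correlation function is prescribed.

A {\em colored set} is a finite set of variables, each with a color in
$I$. For variables $v,v'$ of colors $i,j$ we write
$\zeta(v,v')=\zeta_{ij}(v-v')$. A {\em wheel} in a colored set is a
substitution
\[
v_k=v_0+\gamma_k\qquad(1\le k\le m),
\]
where $v_0$ has color $j$ and $v_1,\dots,v_m$ are distinct variables of a
color $i\neq j$. A function of a pair $(\bx,\by)$ of colored sets is {\em
symmetric} if it is invariant under the color-preserving permutations of
$\bx$ and of $\by$. A word determines such a pair: $\bx$ consists of the
variables of its letters $e_i$, and $\by$ of those of its letters $f_i$.

\begin{de}
A {\em datum} $\chi$ of degree $n$ consists of
\begin{itemize}
\item a pair $(\bx^0,\by^0)$ of colored sets, with $n$ variables in all;
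\item a symmetric polynomial $P(\bx^0;\by^0)$ which vanishes on all wheels
in $\bx^0$ and in $\by^0$;
\item for each Cartan letter $H$, a quotient $\lambda_H(x)$ of monic
polynomials, with $\lambda_{H^{-1}}=\lambda_H^{-1}$.
\end{itemize}
For a word $\bu$ with pair $(\bx,\by)\cong(\bx^0,\by^0)$, set
$\chi_\bu=P(\bx;\by)\prod\lambda_{u^k}(x_k)$, the product being over the
Cartan letters of $\bu$. For all other words set $\chi_\bu=0$.
\end{de}

Fix a datum for $\Cf$. Choose an integer $\nu\geq0$ with $\nu\ge\deg P$
and $x^{-\nu}\lambda_H(x)\in\C[[x^{-1}]]$ for all $H$. {\em In the next
proposition $c$ is an indeterminate.} For a pair $(\bx,\by)$, put
$t_v=v^{-1}$ and $R=\C[c][[t_v\mid v\in\bx\cup\by]]$. For $a\in\C[c]$ the
{\em bracket}
\[
[v-v'-a]=t_vt_{v'}(v-v'-a)=t_{v'}-t_v-at_vt_{v'}
\]
is a prime of $R$, and reduction modulo it eliminates one variable.

A {\em contraction} is a triple $\alpha=(x,y,\epsilon)$, where $x\in\bx$
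and $y\in\by$ have the same color $i$, and $\epsilon\in\{0,1\}$. Set
\begin{align*}
\rho_{(x,y,0)}&=q^{-1}\lambda_{H_i^-}(y)
\prod_{x'\in\bx\setminus x}\zeta(x',x)\prod_{y'\in\by\setminus y}\zeta(y,y'),\\
\rho_{(x,y,1)}&=-q^{-1}\lambda_{H_i^+}(y)
\prod_{x'\in\bx\setminus x}\zeta(x,x')\prod_{y'\in\by\setminus y}\zeta(y',y).
\end{align*}
Finally, put $L_\alpha=[x-y-\epsilon c]$, $D=\prod_\alpha L_\alpha$ and
$\tau=\prod_vt_v^{\nu+n_v}$. Here $n_v$ is the number of variables in the
same set as $v$ whose color differs from that of $v$.

\begin{prop}\label{pcousin}
There are symmetric functions $\Phi(\bx;\by)\in(\tau D)^{-1}R$, one for
each isomorphism class of pairs, with the following properties.
\begin{enumerate}
\item[\rm(a)] $\Psi=\tau D\Phi$ vanishes on all wheels in $\bx$ and in $\by$.
\item[\rm(b)] $(x-y-\epsilon c)\Phi(\bx;\by)=
\rho_\alpha\Phi(\bx\setminus x;\by\setminus y)$ on $L_\alpha=0$, for every
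contraction $\alpha=(x,y,\epsilon)$.
\item[\rm(c)] $\Phi(\bx^0;\by^0)=P$, and $\Phi=0$ for all other classes with
at most $n$ variables.
\end{enumerate}
\end{prop}

\begin{proof}
With at most $n$ variables, define $\Phi$ by (c). Then (a) holds, and both
sides of (b) vanish. We continue by induction on the number of variables.

{\em Step 1: the prescribed values.} Condition (b) prescribes the value
$\Psi_\alpha$ of $\Psi$ modulo $L_\alpha$. Each function $\zeta$ has the form
$\pm[v-v'-b_{ij}]/(t_vt_{v'})$ or $[v-v'-b_{ii}]/[v-v']$. In $\rho_\alpha$,
denominators of the first kind cancel against the new factors of $\tau$.
Those of the second kind cancel against the $L_\beta$ for which $\beta$ has
the same $\epsilon$ as $\alpha$ and shares exactly one variable with it.
Hence, up to a unit of $R/(L_\alpha)$, the value $\Psi_\alpha$ is the product
of
\begin{enumerate}
\item[(i)] a power series in $t_y$, and $\Psi(\bx\setminus x;\by\setminus y)$;
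\item[(ii)] the numerators of the functions $\zeta$ in $\rho_\alpha$;
\item[(iii)] the $L_\beta$ for which $\beta$ has the other value of
$\epsilon$ and shares at least one variable with $\alpha$.
\end{enumerate}
In particular, $\Psi_\alpha\in R/(L_\alpha)$.

We claim that $\Psi_\alpha\equiv\Psi_\beta$ modulo $(L_\alpha,L_\beta)$ for
distinct contractions $\alpha=(x,y,\epsilon)$ and $\beta=(x',y',\epsilon')$.
Suppose that they share a variable. If $\epsilon\neq\epsilon'$, both sides
vanish by (iii). If $\epsilon=\epsilon'$, a transposition of two variables
exchanges $\Psi_\alpha$ and $\Psi_\beta$ and acts trivially on
$R/(L_\alpha,L_\beta)$. Suppose that they share no variable, and apply (b) a
second time to each side. The results can differ only in the factors which
link $x,y$ to $x',y'$. These are
\[
\zeta(x',x)\zeta(y,y')\qquad\text{or}\qquad\zeta(x,x')\zeta(y',y).
\]
If $\epsilon\neq\epsilon'$, the same one occurs on both sides. If
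$\epsilon=\epsilon'$, then $x-x'=y-y'$ and the two are equal. This proves the
claim.

{\em Step 2: gluing.} In $R/(L_\alpha)$, the elements $L_\beta$ with
$\beta\neq\alpha$ are, up to units, $ct_y^2$ and pairwise nonassociate
brackets. So an element divisible by several of them is divisible by their
product. Suppose that $\Psi\in R$ has the prescribed values for all $\beta$
in a set $S$, and let $\alpha\notin S$. By Step 1, $\Psi_\alpha-\Psi$ is
divisible by $\prod_{\beta\in S}L_\beta$ in $R/(L_\alpha)$. Adding a multiple
of this product to $\Psi$, we obtain the prescribed value for $\alpha$ too.
Hence some $\Psi\in R$ satisfies (b). We may still add multiples of $D$ to
it.

{\em Step 3: wheels.} A wheel $\sigma$ annihilates $\zeta(v_{k+1},v_k)$ for
every $k$ modulo $m+1$, because $\gamma_1=-\gamma_m=b_{ij}$ and
$\gamma_{k+1}-\gamma_k=b_{ii}$. So $\Psi_\alpha|_\sigma=0$: this follows from
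(ii) if $\alpha$ involves a variable of $\sigma$, and from (i) otherwise.
Since $c$ is an indeterminate and $q\ne0$, the $L_\alpha|_\sigma$ are pairwise
nonassociate primes. Therefore $D|_\sigma$ divides $\Psi|_\sigma$, for every
$\Psi$ satisfying (b).

Let $Q:R\to R$ be the composite, in some order, of the operators
\[
G\longmapsto\bigl(G-G|_{y=x-\epsilon c}\bigr)/L_\alpha .
\]
Then $Q(DG)=G$. The same construction applies after a wheel $\sigma$ in $\bx$
has been substituted, and it commutes with that substitution. Thus
$(Q\Psi)|_\sigma=\Psi|_\sigma/D|_\sigma$, and $\Psi_1=\Psi-D\,Q\Psi$ vanishes
on all wheels in $\bx$. Exchanging the roles of $\bx$ and $\by$, we find
$G\in R$ such that $\Psi_1-DG$ vanishes on all wheels in $\by$. If $\sigma$
and $\sigma'$ are wheels in $\bx$ and in $\by$, then
$D|_{\sigma,\sigma'}\neq0$, and hence $G|_{\sigma,\sigma'}=0$.

Let $J\subset\C[[t_x\mid x\in\bx]]$ consist of the series which vanish on all
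wheels in $\bx$. It is the annihilator of a subspace of the continuous dual.
So there is a projection $\pi$ onto $J$ such that each coefficient of the
output is a finite linear combination of coefficients of the input. Then
$\pi$ acts on series in the $t_x$ with coefficients in any vector space. In
particular it acts on $R$, and it commutes with the wheels $\sigma'$ in
$\by$. Thus $(\pi G)|_{\sigma'}=\pi(G|_{\sigma'})=G|_{\sigma'}$. It follows
that $\Psi_1-D\,\pi G$ satisfies (a) and (b). Averaging over the
color-preserving permutations makes it symmetric.
\end{proof}

We return to $c=q\ell$. The following is the key existence result.

\begin{thm}\label{texist}
For every datum $\chi$ of degree $n$ there are a $\cC$-system at infinity on
a space $W$, and vectors $w\in W$ and $w^*\in W^*$, such that
\[
\langle w^*,N_\bu(x_1,\dots,x_r)w\rangle=\chi_\bu(x_1,\dots,x_r)
\]
for all words $\bu$ of degree at most $n$. If $\cC=\Cr$, the system comes
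from a $\DY_q^\mu(A)$-module with $\mu_i=\deg\lambda_{K_i}$.
\end{thm}

\begin{proof}
First let $\cC=\Cf$. For a word $\bu$ with pair $(\bx,\by)$ set
\[
C_\bu=\Phi(\bx;\by)\prod_{u^k\ \rm Cartan}\lambda_{u^k}(x_k)
\prod_{k<l}\omega_{u^ku^l}(x_k-x_l)^{-1}.
\]
Suppose that $\bu$ has adjacent letters $e_i,f_i$, with variables $x,y$. Their
order does not affect $C_\bu$. Let $\bu^\pm$ be the word in which they are
replaced by $H_i^\pm$, with variable $y$. We claim that
\begin{equation}\label{epolar}
C_\bu-\frac1q\Bigl(\frac{C_{\bu^-}}{x-y}-\frac{C_{\bu^+}}{x-y-c}\Bigr)
\end{equation}
is a power series divided by powers of the $t_k$ and by brackets which do not
involve both $x$ and $y$.

It suffices to prove this with $c$ an indeterminate, where the two poles are
distinct and simple. Take another letter, with variable $v$. Multiply its
factors $\omega$ with $e_i$ and $f_i$, and divide by its factor with
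$H_i^\pm$. By the table and (\ref{eg}), the result is as follows, on whichever
side the letter stands:
\[
\begin{array}{c|ccc}
 &e_j&f_j&\text{Cartan}\\ \hline
H_i^-,\ x=y&\zeta(v,x)&\zeta(y,v)&1\\
H_i^+,\ x=y+c&\zeta(x,v)&\zeta(v,y)&1
\end{array}
\]
These are the factors of $\rho_\alpha$, so the claim follows from Proposition
\ref{pcousin}(b). We now specialize $c$.

Let $\mathcal T$ be the free associative algebra on the coefficients of formal
series $u(x)$, $u\in\Cf$. Define a functional $\varphi$ on $\mathcal T$ by
letting $\varphi(u^1(x_1)\cdots u^r(x_r))$ be the expansion of $C_\bu$ in
$\C((t_1))\cdots((t_r))$. Set
\[
W=\mathcal T/\{s\in\mathcal T\mid\varphi(\mathcal Ts)=0\}.
\]
Let $w$ be the class of $1$, and let $w^*$ be induced by $\varphi$.

By the choice of $\tau$, the function $(t_1\cdots t_r)^\nu C_\bu$ is a power
series divided by brackets, and the brackets in $x_k,x_l$ depend only on
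$u^k,u^l$. So for each $k$ we can write $C_\bu=\Lambda G$, where
$\Lambda\in\C((t_k))\cdots((t_r))$ depends only on $u^k,\dots,u^r$, and $G$ has
no negative powers of $t_k,\dots,t_r$. In the coefficient of a given monomial
in $t_{k+1},\dots,t_r$, the powers of $t_k$ are therefore bounded below,
uniformly over all prefixes $u^1\cdots u^{k-1}$ of any length. This says that
$u(x)\in\E^o(W)$ for all $u$.

A relation holds on $W$ if it holds under $\varphi$ between any two words. To
check this, consider a block of adjacent variables, and form the iterated
Laurent series ring in which the variables of the block are adjoined together.
Every bracket which does not involve two variables of the block is a unit in
this ring. Apply this to $C_\bu$ times the factors $\omega$ internal to the
block. For two letters other than $e_i,f_i$, the two orders give the same
element of the ring, which is (S1). For $e_i,f_i$ the same holds for
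(\ref{epolar}), and the two expansions of the polar terms differ by the right
side of (D5). We get (S2) because the factors belonging to $H$ and $H^{-1}$
cancel at equal arguments, and (S3) from Proposition \ref{pcousin}(a). The
formula for the matrix coefficients is Proposition \ref{pcousin}(c).

For $\cC=\Cr$, use this construction with $\lambda_{H_i^+}=\lambda_{K_i}$ and
$\lambda_{H_i^-}=1$. The variable $x_k$ of a letter $H_i^+$ enters $C_\bu$ only
through $\lambda_{K_i}(x_k)$ and through factors in
$1+x_k^{-1}\C[x_l][[x_k^{-1}]]$ with $l<k$. The variable $x_k$ of a letter
$(H_i^-)^{\pm1}$ enters only through factors in $\C[x_k][[x_l^{-1}]]$ with
$l>k$. Hence (\ref{epol}) holds. The result follows from Corollary \ref{cfull},
Proposition \ref{pred} and (\ref{eorder}).
\end{proof}

\section{Systems of currents and quasi modules-at-infinity for nonlocal vertex
algebras}

In this section we pass between relations in a nonlocal vertex algebra and
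relations on its modules, at zero and at infinity.

We first recall some notions from \cite{Li1} and \cite{Li3}. A {\em nonlocal
vertex algebra} is a space $V$ with a vector $\vac$ and a linear map
$Y:V\to\E(V)$. One requires $Y(\vac,x)=1$, $Y(v,x)\vac\in v+xV[[x]]$, and weak
associativity: for $u,v,w\in V$ and large $l$,
\[
(z+x)^lY(u,z+x)Y(v,x)w=(z+x)^lY(Y(u,z)v,x)w .
\]
Then $Y(v,x)\vac=e^{x\D}v$, where $\D v=v_{-2}\vac$. A {\em module} is a linear
map $Y_W:V\to\E(W)$ with $Y_W(\vac,x)=1$ which is weakly associative. A {\em
quasi module-at-infinity} is a linear map $Y_W:V\to\E^o(W)$ with
$Y_W(\vac,x)=1$ and the following property. For $u,v\in V$ there is a
polynomial $p(x_1,x_2)\ne0$ such that $G=pY_W(u,x_1)Y_W(v,x_2)$ is regular and
\begin{equation}\label{eassoc}
G(x+z,x)=p(x+z,x)\,Y_W(Y(u,z)v,x).
\end{equation}
It is a {\em module-at-infinity} if $p$ can always be taken to be a power of
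$x_1-x_2$. We call $W$ {\em faithful} if $Y_W$ is injective.

A module also has property (\ref{eassoc}), with $p$ a power of $x_1-x_2$:
multiply weak associativity by a high power of $z$ and substitute $z=x_1-x$. In
both cases (\ref{eassoc}) extends to every regular finite sum
$G=\sum p_sY_W(u^s,x_1)Y_W(v^s,x_2)$ with polynomial $p_s$, by multiplying by a
common polynomial and cancelling it. Taking $v=\vac$ gives
$Y_W(e^{z\D}u,x)=Y_W(u,x+z)$.

A set $U\subset\E(W)$ is {\em $\cS$-local} if, for $a,b\in U$ and some $k$, the
product $(x_1-x_2)^ka(x_1)b(x_2)$ is a finite sum of terms
$\phi(x_2-x_1)b'(x_2)a'(x_1)$ with $a',b'\in U$ and $\phi\in\C((x))$. A {\em
weak quantum vertex algebra} is a nonlocal vertex algebra whose vertex operators
are $\cS$-local. A nonlocal vertex algebra is {\em nondegenerate} if for every
$p\geq1$, with $\K=\C((x_1))\cdots((x_p))$, the $\K$-linear map
\[
Z_p:V^{\otimes p}\otimes\K\to V((x_1))\cdots((x_p)),\qquad
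v^1\otimes\dots\otimes v^p\mapsto Y(v^1,x_1)\cdots Y(v^p,x_p)\vac
\]
is injective. We use the following known results.
\begin{enumerate}
\item[(L1)] An $\cS$-local subset of $\E(W)$ generates a weak quantum vertex
algebra with $W$ as a faithful module (\cite{Li1}, Theorem 5.8).
\item[(L2)] Let $U\subset\E^o(W)$. Suppose that every product
$a^1(x_1)\cdots a^r(x_r)$ of elements of $U$ becomes regular after
multiplication by $\prod_{k<l}p(x_k,x_l)$, for some polynomial $p\ne0$. Then
$U$ generates, under the operation defined by (\ref{eassoc}), a nonlocal vertex
algebra with $W$ as a faithful quasi module-at-infinity (\cite{Li3}, Theorem
3.11).
\item[(L3)] A nonlocal vertex algebra generated by a set $U$ is spanned by the
vectors $u^1_{n_1}\cdots u^r_{n_r}\vac$ with $u^k\in U$ \cite{Li1}. If the
vertex operators of $U$ are $\cS$-local, it is a weak quantum vertex algebra
(\cite{Li2}, Lemma 2.7).
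\item[(L4)] A nondegenerate weak quantum vertex algebra is a {\em quantum vertex
algebra}: its $\cS$-locality is given by a unique unitary rational quantum
Yang-Baxter operator (\cite{Li1}, Theorem 4.8; \cite{EK}, Proposition 1.11).
\end{enumerate}

The second notion below is modeled on Section 5 of \cite{Li3}; cf. \cite{Ko1}.

\begin{de}
A {\em $\cC$-algebra} is a nonlocal vertex algebra $V$ with generators $u_a$,
$(u,a)\in\cC\times\Gamma$, whose vertex operators form a $\cC$-system at zero
on $V$.

Let $\Gamma$ act on a nonlocal vertex algebra $V$ by automorphisms $R_a$. A
quasi module-at-infinity is {\em equivariant} if $Y_W(R_av,x)=Y_W(v,x+a)$ for
all $a$ and $v$, and if $p$ in (\ref{eassoc}) can always be taken to be a
polynomial in $x_1-x_2$ with all its roots in $\Gamma$.
\end{de}

\begin{lem}\label{lnpoint}
Let $W$ be a module or a quasi module-at-infinity for $V$. Let $U\subset V$ and
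$0\neq p\in\C[x]$. Suppose that
\[
G_\bv(x_1,\dots,x_r)=\prod_{k<l}p(x_k-x_l)\,Y_W(v^1,x_1)\cdots Y_W(v^r,x_r)
\]
is regular for every word $\bv$ in $U$. Then
\[
G_\bv(x+z_1,\dots,x+z_r)=\prod_{k<l}p(z_k-z_l)\,
Y_W\bigl(Y(v^1,z_1)\cdots Y(v^r,z_r)\vac,x\bigr).
\]
\end{lem}

\begin{proof}
We argue as in \cite{Li3}, Lemma 3.7. The case $r=0$ is clear. By induction,
\[
G_\bv(x_1,x+z_2,\dots,x+z_r)=\prod_{l\geq2}p(x_1-x-z_l)\,Y_W(v^1,x_1)Y_W(\xi,x),
\]
where $\xi=\prod_{2\le k<l}p(z_k-z_l)\,Y(v^2,z_2)\cdots Y(v^r,z_r)\vac$. Each
coefficient in $z_2,\dots,z_r$ is a regular finite sum, to which (\ref{eassoc})
applies with $x_1=x+z_1$.
\end{proof}

\begin{rem}\label{rcompat}
Take finitely many fields $u_a(x)$ at zero, or finitely many translates
$u(x+a)$, $a\in\Gamma$, at infinity, and assume (S1). Clearing denominators, we
find $p\ne0$ with roots in $\Gamma$ such that, for any two of these fields
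$v,v'$, the product $p(x_1-x_2)v(x_1)v'(x_2)$ is a polynomial multiple of
$v'(x_2)v(x_1)$. Any factor of $G_\bv$ can then be moved to the right end. So
all $G_\bv$ are regular, and Lemma \ref{lnpoint} applies.
\end{rem}

The next result is a variant of \cite{Li3}, Proposition 4.5, and of results in
\cite{Ko1}, Section 2.

\begin{prop}\label{ptransfer}
Let $V$ be a nonlocal vertex algebra generated by elements $u_a$,
$(u,a)\in\cC\times\Gamma$. Consider either a $V$-module $W$ with the fields
$Y_W(u_a,x)$, or, when $\Gamma$ acts on $V$ with $R_bu_a=u_{a+b}$, an equivariant
quasi module-at-infinity $W$ with the fields $Y_W(u_0,x)$. If $V$ is a
$\cC$-algebra, these fields form a $\cC$-system. The converse holds if $W$ is
faithful.
\end{prop}

\begin{proof}
Write $N^V_\bu$ for $N_\bu$ formed with the vertex operators on $V$. We consider
ordered pairs $(u,v)$ not of the form $(f_i,e_i)$. Set
$r(e_{i,a},f_{i,b})=q^{-1}(\delta_{a,b}H^-_{i,b}-\delta_{a,b+c}H^+_{i,b})$, and
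$r(u_a,v_b)=0$ for the other pairs. Consider the conditions
\begin{equation}\label{estate}
\omega_{u_av_b}(z)Y(u_a,z)v_b=\omega_{v_bu_a}(-z)e^{z\D}Y(v_b,-z)u_a
\in z^{-1}r(u_a,v_b)+V[[z]],
\end{equation}
and, for the words in (S2) and in (S3) at zero, respectively,
\begin{equation}\label{estate2}
N^V_\bu(\bz)\vac|_{\bz=0}=\vac,\qquad N^V_\bu(\bz)\vac|_{\bz=0}=0.
\end{equation}
We show that the fields on $W$ form a system if and only if these conditions
hold modulo $\ker Y_W$. This proves the proposition, since $V$ is a faithful
module over itself.

Suppose that $W$ is at infinity. As $\ker Y_W$ is $\Gamma$-stable, we may take
$b=0$. Set
\[
\Pi=\sum_{a\in\Gamma}\frac{Y_W(r(u_a,v_0),x_2)}{x_1-x_2-a},\qquad
G=N_{uv}(x_1,x_2)-\Pi,\qquad G'=N_{vu}(x_2,x_1)-\Pi,
\]
where in each case $\Pi$ is expanded in the same way as the term before it. Then
(S1) says that $G=G'$. Choose $p=p(x_1-x_2)\ne0$, with roots in $\Gamma$, such
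that $pG$ and $pG'$ are regular. Then $G=G'$ if and only if $pG=pG'$ and this
series is $p$ times a regular series.

Substitute $x_1=x+a+z$ and $x_2=x$ in $pN_{uv}$ and $pN_{vu}$, and divide by
$p(a+z)$. By equivariance and (\ref{eassoc}), we obtain the images under
$Y_W(\cdot,x)$ of the two series in (\ref{estate}). Under the same substitution
the polar part of $\Pi$ is $z^{-1}Y_W(r(u_a,v_0),x)$. So (S1) is equivalent to
(\ref{estate}) modulo $\ker Y_W$, for all $a\in\Gamma$.

Given (S1), Lemma \ref{lnpoint} gives, for the words in (S2) and (S3),
\[
N_{u^1\cdots u^r}(x+a_1+z_1,\dots,x+a_r+z_r)
=Y_W\bigl(N^V_{u^1_{a_1}\cdots u^r_{a_r}}(\bz)\vac,x\bigr).
\]
Setting $\bz=0$, we see that (S2) and (S3) are equivalent to (\ref{estate2})
modulo $\ker Y_W$.

At zero, apply the same argument to each pair $(u_a,v_b)$, with
$\Pi=Y_W(r(u_a,v_b),x_2)/(x_1-x_2)$ and the single substitution $x_1=x+z$. The
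two expansions of $(x_1-x_2)^{-1}$ are now interchanged, which accounts for the
change of sign in Definition \ref{dsystem}.
\end{proof}

\begin{coro}\label{cgenerate}
A $\cC$-system at zero on $W$ generates a $\cC$-algebra $V_W$ with $W$ as a
faithful module. For a $\cC$-system at infinity, the fields $u_a=u(x+a)$ generate
a $\cC$-algebra $V_W$ with $W$ as a faithful equivariant quasi
module-at-infinity. Every $\cC$-algebra is a weak quantum vertex algebra.
\end{coro}

\begin{proof}
A system at zero is $\cS$-local by (S1). So the first and last assertions follow
from (L1), (L3) and Proposition \ref{ptransfer}.

At infinity, Remark \ref{rcompat} and (L2) give $V_W$. The translations
$x\mapsto x+a$ commute with the operation (\ref{eassoc}) and permute the
generators, so they act on $V_W$ by automorphisms. By Lemma \ref{lnpoint}, $V_W$
is spanned by the Taylor coefficients in $\bz$ of the series $G_\bv(x+\bz)$. We
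have
\[
G_\bv(x_1+\bz)\,G_{\bv'}(x_2+\bz')=\prod_{k,l}p(x_1-x_2+z_k-z_l')^{-1}\,
G_{\bv\bv'}(x_1+\bz,x_2+\bz').
\]
Each Taylor coefficient on the right becomes regular after multiplication by a
power of $p(x_1-x_2)$. Thus $W$ is equivariant, and Proposition \ref{ptransfer}
applies.
\end{proof}

\section{Quantum vertex algebra $V_q(A,\ell)$ and its modules-at-infinity}

In this section we determine the universal $\cC$-algebra, prove that it is
nondegenerate, and identify its modules.

Let $B$ be the commutative algebra with derivation $\partial$ which is generated,
as a differential algebra, by symbols $u_a$, $(u,a)\in\cC\times\Gamma$, subject
to the relations
\begin{equation}\label{eB}
H_a(H^{-1})_a=1,\qquad e_{i,a+\gamma_1}\cdots e_{i,a+\gamma_m}e_{j,a}=0,\qquad
f_{i,a+\gamma_1}\cdots f_{i,a+\gamma_m}f_{j,a}=0
\end{equation}
and their derivatives. Here $H$ is a Cartan letter, $i\ne j$ and $a\in\Gamma$.
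Thus $B$ is the arc algebra of the scheme defined by (\ref{eB}). It is graded by
the number of root letters, $B=\bigoplus_nB_n$, and it is a vertex algebra with
$Y(\beta,z)=e^{z\partial}\beta$. For a word $\bu$ in $\cC\times\Gamma$ we write
$\bu(\bz)=\prod_ke^{z_k\partial}u^k\in B[[\bz]]$.

For a $\cC$-algebra $V$, let $V_n$ be the span of the coefficients of
$Y(u^1,z_1)\cdots Y(u^r,z_r)\vac$ for all words of degree at most $n$.
Equivalently, $V_n$ is spanned by the coefficients of the corresponding series
$N^V_\bu(\bz)\vac$. By Lemma \ref{lnpoint}, the modes of an element of $V_k$ map
$V_n$ into $V_{n+k}$. So $\gr V=\bigoplus_nV_n/V_{n-1}$ is a nonlocal vertex
algebra.

\begin{lem}\label{lspan}
For every $\cC$-algebra $V$ there is a surjective graded linear map
$\psi:B\to\gr V$ with $\psi(\bu(\bz))=N^{\gr V}_\bu(\bz)\vac$. Moreover,
\begin{equation}\label{etwist}
Y(\psi(\bu^1(\bz^1)),x_1)\cdots Y(\psi(\bu^p(\bz^p)),x_p)\vac
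=\Xi^{-1}\,\psi\bigl(\bu^1(x_1+\bz^1)\cdots\bu^p(x_p+\bz^p)\bigr).
\end{equation}
Here $\Xi\in\K[[\bz^1,\dots,\bz^p]]^\times$ is the product of the factors
$\omega_{uv}(x_s+z-x_{s'}-z')$, over all $s<s'$, all letters $u$ of $\bu^s$ and
all letters $v$ of $\bu^{s'}$, with variables $z$ and $z'$.
\end{lem}

\begin{proof}
The delta terms of (S1) have degree zero, so they disappear in $\gr V$. Hence on
$\gr V$ every $N_\bu$ is regular and invariant under permutations. The series
$N_\bu(\bz)\vac$ has no negative powers of its last variable, and hence none of
any variable. This defines $\psi$ on the free commutative differential algebra.
By (S2) and (S3), applied to a subword, $\psi$ factors through $B$. It is
surjective by the definition of $V_n$. Finally, Lemma \ref{lnpoint} gives
$Y(N_\bu(\bz)\vac,x)=N_\bu(x+\bz)$ on $\gr V$, and (\ref{etwist}) follows from the
definition of $N_{\bu^1\cdots\bu^p}$.
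\end{proof}

Formula (\ref{etwist}) is a twisting by a bicharacter, as in \cite{Bo} and
\cite{JKLT}. Next we show that there are enough data to detect linear
independence in $B^{\otimes p}$. For a datum $\chi$ define a linear map
\[
\chi^{(p)}:B^{\otimes p}\to\C(x_1,\dots,x_p)
\]
as follows. The image of $\bu^1(\bz^1)\otimes\dots\otimes\bu^p(\bz^p)$ is the
Taylor expansion in the variables $z$ of $\chi_{\bu^1\cdots\bu^p}$, where a letter
$u_a$ of $\bu^s$ with variable $z$ is read as the letter $u$ with argument
$x_s+a+z$. The conditions on a datum ensure that this respects (\ref{eB}).

\begin{lem}\label{linterp}
If $\beta_1,\dots,\beta_r\in B^{\otimes p}$ are linearly independent, there are data
$\chi_1,\dots,\chi_r$ with $\det\bigl(\chi_k^{(p)}(\beta_l)\bigr)\neq0$. The degrees
of the functions $\lambda_H$ may be prescribed.
\end{lem}

\begin{proof}
As $\Gamma$ is countable, we can choose $\xi\in\C^p$ such that the cosets
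$\xi_s+\Gamma$ are distinct. Rename the generator $u_a$ of the $s$-th factor as
$u_{\xi_s+a}$. Then $B^{\otimes p}$ is given by (\ref{eB}), with $a$ ranging over
the union of these cosets. The $\beta_l$ involve only a finite set $S$ of indices
$a$. We use data whose $\lambda_H$ have no zero or pole in $S$, so that
$\chi^{(p)}(\beta_l)$ can be evaluated at $\xi$. It suffices to find, for each
nonzero $\beta$ in the span of the $\beta_l$, such a datum with
$\chi^{(p)}(\beta)(\xi)\ne0$.

Write $B^{\otimes p}=B'\otimes B''$, where the two factors are generated by the root
letters and by the Cartan letters. Take one letter $H$ from each inverse pair. Then
$B''$ is the polynomial ring in the $\partial^nH_a$, with the $H_a$ inverted. A datum
evaluates $\partial^nH_a$ to $\lambda_H^{(n)}(a)$. By Hermite interpolation, a quotient
of monic polynomials of given degree can have any finite jets, with nonzero values,
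at the points of $S$. So we can choose the $\lambda_H$ such that $\beta$ is mapped to a
nonzero element $\beta'\in B'$.

The algebra $B'$ is graded by the classes of pairs $(\bx,\by)$. Choose a class
$(\bx^0,\by^0)$ and a functional $\theta$, supported on that component, with
$\theta(\beta')\ne0$. For $\ba\in S^{\bx^0\cup\by^0}$, let $\bu$ be the corresponding
word with indices $\ba$. We regard $\theta_\ba=\theta(\bu(\bz))$ as an element of the
completed local ring $\widehat{\mathcal O}_\ba$ of affine space at $\ba$. By (\ref{eB}),
it vanishes on each wheel through $\ba$. Let $J_\sigma$ be the ideal of polynomials
vanishing on the wheel $\sigma$, and put $J=\bigcap_\sigma J_\sigma$. Completion is flat,
so
\[
\theta_\ba\in\bigcap_\sigma J_\sigma\widehat{\mathcal O}_\ba=J\widehat{\mathcal O}_\ba .
\]
By the Chinese remainder theorem, some $P\in J$ agrees with each of the finitely many
$\theta_\ba$ to any given order. The family $(\theta_\ba)$ is symmetric, so by averaging
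we may take $P$ symmetric. If the order is large enough, the resulting datum satisfies
$\chi^{(p)}(\beta)(\xi)=\theta(\beta')\neq0$.
\end{proof}

We can now prove the first of our two main results.

\begin{thm}\label{tstructure}
Let $A$ be symmetrizable, $q\in\C^\times$ and $\ell\in\C$. There is a $\cC$-algebra
$V(\cC)$ which maps onto every $\cC$-algebra by a homomorphism preserving the
generators. It has the following properties.
\begin{enumerate}
\item[\rm(a)] The map $\psi:B\to\gr V(\cC)$ is bijective.
\item[\rm(b)] $V(\cC)$ is a nondegenerate quantum vertex algebra, on which $\Gamma$
acts by automorphisms with $R_bu_a=u_{a+b}$.
\end{enumerate}
\end{thm}

\begin{proof}
Prescribe the degrees of the $\lambda_H$. Let $W$ be the direct sum of the systems of
Theorem \ref{texist}, over all data with these degrees. Let $V=V_W$ be the
$\cC$-algebra with $\Gamma$-action given by Corollary \ref{cgenerate}.

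Let $0\ne\beta\in B_n$. By Lemma \ref{linterp} there is a datum $\chi$, necessarily of
degree $n$, with $\chi^{(1)}(\beta)\neq0$. With the corresponding vectors $w$ and $w^*$,
put $\Theta(v)=\langle w^*,Y_W(v,x)w\rangle$. Lemma \ref{lnpoint} and Theorem
\ref{texist} give
\[
\Theta\bigl(N^V_\bu(\bz)\vac\bigr)=\chi^{(1)}(\bu(\bz))
\]
for all words of degree at most $n$. So $\Theta$ vanishes on $V_{n-1}$, and
$\Theta(\psi(\beta))=\chi^{(1)}(\beta)\ne0$. This proves (a) for $V$.

Let $V'$ be any $\cC$-algebra, and let $V''\subset V\oplus V'$ be generated by the pairs
$(u_a,u_a)$. Then $V''$ is a $\cC$-algebra. In the sequence $B\to\gr V''\to\gr V$, the
first map is surjective and the composite is bijective. So $\gr V''\to\gr V$ is
bijective, and hence so is $V''\to V$. This gives the required homomorphism $V\to V'$.
Thus we may take $V(\cC)=V$, and $V$ does not depend on the prescribed degrees.

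We show next that $B$ is nondegenerate. Suppose that $\sum_l\phi_lZ_p(\beta_l)=0$, where
$\phi_l\in\K$ and the $\beta_l\in B^{\otimes p}$ are linearly independent. Choose data as
in Lemma \ref{linterp}, and apply $\chi_k^{(1)}:B\to\C(x)$ to each coefficient. We get
\[
\sum_l\phi_l\cdot\chi_k^{(p)}(\beta_l)(x+x_1,\dots,x+x_p)=0
\]
in the field $\C(x)((x_1))\cdots((x_p))$. The determinant of this linear system is
nonzero, so all $\phi_l$ vanish.

Multiplication of the generating series $\bu^1(\bz^1)\otimes\dots\otimes\bu^p(\bz^p)$ by
$\Xi^{-1}$ defines a $\K$-linear operator $T$ on $B^{\otimes p}\otimes\K$. Indeed, $\Xi$ is
invariant under permutations within each word, the factors of $H_a$ and $(H^{-1})_a$
cancel at equal arguments, and the monomial relations are clearly preserved. The
operator $T$ is invertible, with inverse given by $\Xi$. By (\ref{etwist}),
\[
Z_p^{\gr V}\circ\psi^{\otimes p}=\psi\circ Z_p^B\circ T .
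\]
Hence $\gr V$ is nondegenerate. The top component of a nonzero element of $\ker Z_p^V$
would lie in $\ker Z_p^{\gr V}$, so $V$ is nondegenerate too. Now (b) follows from
Corollary \ref{cgenerate} and (L4).
\end{proof}

\begin{de}
We set $V_q(A,\ell)=V(\Cr)$ and $\widetilde V_q(A,\ell)=V(\Cf)$.
\end{de}

Our second main result identifies the modules.

\begin{thm}\label{tmain}
Let $A$ be symmetrizable, $q\in\C^\times$ and $\ell\in\C$.
\begin{enumerate}
\item[\rm(a)] The assignment $u_a(x)=Y_W(u_a,x)$ is an isomorphism from the category of
$V(\cC)$-modules onto that of $\cC$-systems at zero. The assignment $u(x)=Y_W(u_0,x)$ is
an isomorphism from the category of equivariant quasi $V(\cC)$-modules-at-infinity onto
that of $\cC$-systems at infinity.
\item[\rm(b)] Through {\rm(\ref{ered})}, the category of equivariant quasi
$V_q(A,\ell)$-modules-at-infinity is isomorphic to the category of direct sums
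$\bigoplus_{\mu\in\Z^I}W_\mu$, where $W_\mu$ is a $\DY^\mu_q(A)$-module of level $\ell$.
The $\DY_q(A)$-modules are those on which $\Res_x\eta_i(x)=0$ for all $i$.
\item[\rm(c)] For every $\mu\in\Z^I$ there is a $\DY_q^\mu(A)$-module of level $\ell$ on
which $V_q(A,\ell)$ acts faithfully.
\end{enumerate}
\end{thm}

\begin{proof}
Both assignments in (a) give systems, by Proposition \ref{ptransfer}. Conversely, given
a system on $W$, Corollary \ref{cgenerate} and the homomorphism $V(\cC)\to V_W$ give the
required structure on $W$. At infinity this homomorphism commutes with $\Gamma$, since it
does so on the generators. By Lemma \ref{lnpoint}, the fields of the generators determine
$Y_W$, and a linear map which intertwines them intertwines all $Y_W(v,x)$. This proves
(a). Part (b) follows from (a) and Proposition \ref{pred}. For (c), take the space $W$ in
the proof of Theorem \ref{tstructure}, with $\deg\lambda_{K_i}=\mu_i$.
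\end{proof}

\begin{rem}\label{rsharp}
By (c), the action on the $\DY_q(A)$-modules does not factor through any proper quotient
of $V_q(A,\ell)$. So no further relation among the generators singles out the block
$\mu=0$.

Also, a module with some $e_i\neq0$ is never a module-at-infinity in the strict sense.
Indeed,
\[
(x_1-x_2+b_{ii})K_i(x_1)E_i(x_2)=(x_1-x_2-b_{ii})H_i^+(x_1)e_i(x_2)H_i^-(x_1)^{-1}.
\]
If $(x_1-x_2)^kK_i(x_1)E_i(x_2)$ were regular, we could multiply by $(x_1-x_2)^k$ and set
$x_1=x_2-b_{ii}$. This would give $e_i=0$.
\end{rem}

We finish by locating the algebra $V_q$ of \cite{Li3}. Take $A=(2)$, $d_1=1$ and $\ell=0$,
and omit the index $i$.

\begin{coro}\label{cLi}
There is an embedding $V_q\to\widetilde V_q(sl_2,0)$ with
\[
e\mapsto e_0,\qquad f\mapsto f_0,\qquad h\mapsto q^{-1}(H_0^--H_0^+).
\]
In particular, every $\DY_q(sl_2)$-module of level zero is a quasi
$V_q$-module-at-infinity.
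\end{coro}

\begin{proof}
The function $g(x)=(x+q)/(x-q)$ is a unit of $\C[[x]]$. So (S1) with $a=b=0$ shows that
the vertex operators of these three vectors satisfy the relations of $DY_q(sl_2)$
(\cite{Li3}, Definition 2.3). Since $V_q$ is the universal vacuum module with a
translation operator, we get a homomorphism. By \cite{Li3}, Corollary 2.11, $V_q$ has a
basis consisting of the coefficients of
\[
e(z_1)\cdots e(z_r)f(z_1')\cdots f(z_s')h(z_1'')\cdots h(z_l'')\vac
\]
whose exponents are nonnegative, strictly decreasing in $\bz$ and in $\bz'$, and weakly
decreasing in $\bz''$.

Pass to $B_{r+s}$ by Theorem \ref{tstructure}(a), and keep in each coefficient the terms
with the largest number of derivatives. Since $g(0)=-1$, we obtain, up to a nonzero
scalar, the corresponding coefficient of
\[
\prod_{k<k'}(z_k-z_{k'})\prod_{k<k'}(z'_k-z'_{k'})\prod_ke_0(z_k)\prod_kf_0(z_k')
\prod_k\bigl(H_0^-(z_k'')-(-1)^{r+s}H_0^+(z_k'')\bigr).
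\]
For $sl_2$ there are no monomial relations, so the derivatives of $e_0$, $f_0$ and
$H_0^--(-1)^{r+s}H_0^+$ are algebraically independent. The coefficients of
$\prod_{k<k'}(z_k-z_{k'})\prod_ke_0(z_k)$ at strictly decreasing exponents are dual to the
Schur polynomials, and likewise for $f_0$. Hence the images of the basis vectors are
linearly independent. The last assertion follows from Corollary \ref{cfull} and Theorem
\ref{tmain}(a).
\end{proof}

\end{document}
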